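# An Anderson–Brown–Peterson splitting of string$^h$ bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debray and Yu constructed $E_\infty$-orientations $\sigma_1(n)\colon \mathrm{MString}^h[1/n]\to \mathrm{tmf}_1(n)$ and asked whether they split. We prove that $\sigma_1(n)$ has a $p$-local section exactly when $(p,n)=(2,3)$. More generally, we decompose $\mathrm{MString}^h_{(2)}$ completely, as a wedge of Adams covers of $\mathrm{tmf}_1(3)$ and mod 2 Eilenberg–Mac Lane spectra. This determines the string$^h$ bordism groups in every degree.

## 1. Introduction

### Previous results

The string$^h$ bordism spectrum is $\mathrm{MString}^h\simeq \mathrm{MU}\wedge \mathrm{MString}$. Devalapurkar [De] constructed a 2-local $E_\infty$-map $\sigma_D\colon \mathrm{MString}^h\to \mathrm{tmf}_1(3)$. Debray and Yu [DY, §4] constructed $E_\infty$-maps
$$\sigma_1(n)\colon \mathrm{MString}^h[1/n]\to \mathrm{tmf}_1(n)\qquad(n\ge2).$$
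They proved that these are onto on homotopy groups for $n=2,3$, and they computed $\Omega_d^{\mathrm{String}^h}$ for $d\le 15$.

In [DY, §4.3] they ask whether these maps have $p$-local sections, and they expect a positive answer for $(p,n)=(2,3)$ and $(3,2)$. The case $(2,3)$ was known only conditionally, assuming the long-standing conjecture that the string orientation $\sigma\colon \mathrm{MString}\to\mathrm{tmf}$ splits 2-locally.

The closest unconditional results at 2 are the $K(2)$-local splittings of certain smash products of $\mathrm{MString}$, due to Laures–Schuster [LS] and Tokic [To]. Davis [Da] split $\mathrm{MString}\wedge \mathrm{ko}$. Hovey and Ravenel [HR] split $DA(1)\wedge \mathrm{MU}\langle6\rangle$ into suspensions of $BP$, where $DA(1)$ is the eight-cell complex with $\mathrm{tmf}\wedge DA(1)\simeq \mathrm{tmf}_1(3)$ at 2.

### New results

**Theorem A.** *Let $n\geq 2$ and let $p\nmid n$ be prime. The $p$-localization of $\sigma_1(n)$ has a section, as a map of spectra, if and only if $(p,n)=(2,3)$. The map $\sigma_D$ also has a section.*

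The section is the bottom summand of a complete splitting. Put
$$B=\mathrm{tmf}_1(3)_{(2)},\qquad \pi_*B=\mathbb Z_{(2)}[a_1,a_3],\qquad I=(2,a_1,a_3).$$
Let $B^{\langle s\rangle}$ be the $s$-th minimal Adams cover of $B$, so that $\pi_*B^{\langle s\rangle}=I^s$.

Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. Let $\mathcal P$ be the set of partitions all of whose parts are at least 4, including the empty partition. If $\lambda\in\mathcal P$ has $m_i$ parts equal to $i$, put
$$s(\lambda)=\sum_{k\ge2}\bigl(2m_{2^k+1}-\alpha(m_{2^k+1})\bigr).$$
Write $H^*$ for mod 2 cohomology, $A$ for the Steenrod algebra, and $E=E(Q_0,Q_1,Q_2)\subset A(2)$.

**Theorem B.** *Let $Z$ be a bounded-below 2-local spectrum of finite type. Suppose that $H^*Z$ is concentrated in even degrees and is free over $A(2)/\!/E$ on a homogeneous basis $\mathcal G$. Then*
$$Z\wedge \mathrm{MString}\ \simeq\ \bigvee_{\beta\in\mathcal G}\Sigma^{|\beta|}\Bigl(\ \bigvee_{\lambda\in\mathcal P}\Sigma^{4|\lambda|}B^{\langle s(\lambda)\rangle}\ \vee\ \bigvee_i(\Sigma^iH\mathbb F_2)^{\vee f_i}\Bigr),$$
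*where $f(t)=\sum f_it^i=t^{49}+\cdots$ is the explicit series (8) below. The projection onto the summands with $\lambda=\emptyset$ is equivalent to $Z\wedge\sigma$. In particular $Z\wedge\sigma$ has a section.*

The theorem applies to $Z=\mathrm{MU}_{(2)}$, giving $\mathrm{MString}^h_{(2)}$. It also applies to $BP$ and to the finite complex $DA(1)$. We do not prove that $\sigma$ itself splits.

**Theorem C.** *For every $d$ we have $\Omega_d^{\mathrm{String}^h}\cong\mathbb Z^{r_d}\oplus(\mathbb Z/2)^{u_d}$, where*
$$\sum r_dt^d=\prod_{i\ge1}\frac1{1-t^{2i}}\prod_{i\ge2}\frac1{1-t^{4i}},\qquad 
\sum u_dt^d=\frac{f(t)}{(1+t^2)(1+t^4)(1+t^6)}\prod_{i\ge1}\frac1{1-t^{2i}}.$$
*The first torsion is $\Omega_{49}^{\mathrm{String}^h}\cong\mathbb Z/2$. A string$^h$ bordism class is determined by its rational and mod 2 characteristic numbers.*

The strategy is that of Anderson–Brown–Peterson [ABP]: map out by characteristic classes, and check the result on Margolis homology. Pontryagin classes in level 3 topological modular forms were studied earlier by Laures [La]. The main new step is in §5, where we correct the iterated squares of certain such classes so that they lift far enough up the Adams tower.

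## 2. Preliminaries

In §§2–6 all spectra are 2-local. We write $X=B\mathrm{String}$, and $P(-)$ for Poincaré series. Put
$$J=\{i\ge1:\alpha(i-1)\ge3\}=\{8,12,14,15,16,20,\dots\}.$$
Besides standard Hopf algebra theory [MM], we use the following results.

1. **[LN]** $B$ is an $E_\infty$-ring under $\mathrm{tmf}$, with $H^*B=A/\!/E$. It has a complex orientation whose formal group law is that of $y^2+a_1xy+a_3y=x^3$ in the coordinate $-x/y$.
2. **[AHR], [Ma]** There is a ring map $\sigma\colon\mathrm{MString}\to\mathrm{tmf}$, and $H^*\mathrm{tmf}=A/\!/A(2)$. The dual of $A/\!/A(2)$ is $\mathbb F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\zeta_5,\dots]$. On it $Q_j$ acts as the derivation $\zeta_c\mapsto\zeta_{c-j-1}^{2^{j+1}}$.
3. **[St]** The map $H^*BO\to H^*X$ is onto, and $H^*X$ is polynomial with one generator in each degree $i\in J$.
4. **[AM]** A bounded-below $E$-module is free if its Margolis homology $H(-;Q_j)$ vanishes for $j=0,1,2$. Free $E$-modules are injective.

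Put $(v_0,v_1,v_2)=(2,a_1,a_3)$, so that $|v_j|=2^{j+1}-2$. The formal inverse on the curve is $[-1](z)=-z/(1-a_1z-a_3w)$, where $w=-1/y\equiv z^3 \bmod I$. Hence
$$[-1](z)\equiv -z+v_1z^2+v_2z^4 \pmod{I^2}.\tag{1}$$

### Adams covers

We use the Adams spectral sequence in $B$-modules [BL]. For a $B$-module $M$, let $H_B^*M=\pi_{-*}F_B(M,H\mathbb F_2)$. This is a module over $H_B^*H\mathbb F_2=E$. We have $H_B^*(B\wedge Z)=H^*Z$, and $H^*M=A\otimes_EH_B^*M$ for finite $B$-modules $M$.

The minimal Adams tower $\cdots\to B^{\langle1\rangle}\to B^{\langle0\rangle}=B$ realizes the Koszul resolution of $\mathbb F_2$ over $E$. Its spectral sequence collapses at $\mathbb F_2[v_0,v_1,v_2]$, and $\pi_*B^{\langle s\rangle}=I^s$.

The module $L_s=H_B^*B^{\langle s\rangle}$ has generators $\varepsilon_K$ of degree $2K_1+6K_2$, indexed by $K=(K_0,K_1,K_2)\in\mathbb N^3$ with $|K|=s$. Writing $1_j$ for the unit vectors, its relations are
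$$\sum_{j:\,K'_j>0}Q_j\varepsilon_{K'-1_j}=0\qquad(|K'|=s+1).\tag{2}$$
By minimality, $Q_0Q_1Q_2L_s=0$. The exact sequences $0\to\Sigma L_{s+1}\to(\text{free})\to L_s\to0$ show that $H(L_s;Q_j)$ is one-dimensional. It is spanned by $\varepsilon_{s1_j}$, which is a cycle by (2) and is a minimal generator. The same sequences determine $\ell_s=P(L_s)$:
$$\ell_0=1,\qquad \ell_s+t\ell_{s+1}=(1+t)(1+t^3)(1+t^7)\sum_{|K|=s}t^{2K_1+6K_2}.\tag{3}$$

### Symbols

Let $S$ be a space, and suppose that $b\in B^dS$ lifts to $B^{\langle s\rangle}$. A lift induces an $E$-map $\Sigma^dL_s\to H^*S$, say $\varepsilon_K\mapsto\xi_K$. We call
$$\xi=\sum_{|K|=s} v^K\xi_K\in H^*S[v_0,v_1,v_2]$$
a *symbol of order $s$* of $b$. It is a cocycle for $\sum v_jQ_j$, and it represents $b$ in the Adams $E_2$-term $\mathrm{Ext}_E(\mathbb F_2,H^*S)$. Changing the lift allows one to change $\xi$ by any coboundary. We need three standard properties.

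- **(S1)** Sums (in a fixed order) and products of symbols are symbols of the corresponding sums and products. This is the multiplicativity of the Adams spectral sequence. The product is induced by polynomial multiplication because $\varepsilon_K\mapsto\sum\varepsilon_{K'}\otimes\varepsilon_{K-K'}$ is a diagonal on the Koszul resolution.
- **(S2)** If $0$ is a symbol of order $s$ of $b$, then $b$ lifts to $B^{\langle s+1\rangle}$.
- **(S3)** Suppose $H_*(S;\mathbb Z)$ is free, even and of finite type. Then the $I$-adic associated graded ring of $B^*S$ is $H^*S[v_0,v_1,v_2]$, and the symbol of $b$ is its class in $I^sB^*S/I^{s+1}B^*S$.

## 3. The cohomology of $B\mathrm{String}$

### Witt generators

We use the generators of [Hu]. Let $\Lambda=\mathbb Z_{(2)}[e_1,e_2,\dots]$ be the Hopf algebra of symmetric functions, with power sums $p_n$. Define $\gamma_n$ by
$$p_{2^km}=\sum_{l=0}^k2^l\gamma_{2^lm}^{\,2^{k-l}}\qquad(m\text{ odd}).\tag{4}$$
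By Dwork's lemma, $\gamma_n\in\Lambda$. By Newton's identity, $\gamma_n$ is a unit multiple of $e_n$ modulo decomposables. For $m$ odd,
$$\Lambda_m=\mathbb Z_{(2)}[\gamma_m,\gamma_{2m},\gamma_{4m},\dots]=\Lambda\cap\mathbb Q[p_m,p_{2m},p_{4m},\dots]$$
is a sub-Hopf algebra.

For a stable complex bundle $W$, let $\gamma_n(W)$ be $\gamma_n$ evaluated on the Chern classes of $W$, in the theory under discussion. Let $\theta_n\in H^nBO$ be $\gamma_n$ evaluated on the Stiefel–Whitney classes. In mod 2 cohomology,
$$\gamma_n(V\otimes\mathbb C)=\theta_n(V)^2,\qquad \theta_{2n}(W_{\mathbb R})=\gamma_n(W),\qquad\theta_{2n+1}(W_{\mathbb R})=0.$$
The first identity follows from $c_i(V\otimes \mathbb C)\equiv w_i(V)^2$. The others follow by applying to (4) the ring map $e_{2i}\mapsto(-1)^ie_i$, $e_{2i+1}\mapsto0$, which sends $p_{2i}\mapsto2p_i$ and $p_{2i+1}\mapsto 0$.

**Lemma 1.** *In $H^*X$ we have $\theta_i=0$ for $i\notin J$, and $H^*X=\mathbb F_2[\theta_i:i\in J]$.*

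*Proof.* For odd $m$ we have $\alpha(2^km-1)=\alpha(m)+k-1$. So if $i\notin J$ is even, then $i/2\notin J$.

A primitive of degree $i\notin J$ is decomposable. It is therefore a square, and its square root is primitive. By induction there are no nonzero primitives in such degrees. By induction on $k$, each $\theta_{2^km}$ with $2^km\notin J$ is primitive, hence zero. The remaining $\theta_i$ generate $H^*X$, and they are algebraically independent by the Poincaré series. ∎

### An even test space

Let $Y=\Omega\Sigma((\mathbb{CP}^\infty)^{\wedge3})$. Its integral homology is free, even and of finite type. The virtual bundle $(\mathcal L_1-1)(\mathcal L_2-1)(\mathcal L_3-1)$, formed from the three canonical line bundles, extends to a loop map $Y\to BU\langle6\rangle$. Let $W$ be the resulting bundle on $Y$, and let $\rho\colon Y\to X$ be the loop map classifying $W_{\mathbb R}$.

We write $\bar z=\rho^*z$ and $\bar H=\rho^*H^*X$.

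**Lemma 2.** *The kernel of $\rho^*$ is generated by the $\theta_l$ with $l$ odd. Thus $\bar H=\mathbb F_2[\bar\theta_i:i\in J\text{ even}]$.*

*Proof.* The map $\rho^*$ factors through the quotient Hopf algebra $H'=\mathbb F_2[\theta_i:i\in J\text{ even}]$. It suffices to prove injectivity on the primitives of $H'$.

The dual of $H'$ is a sub-Hopf algebra of $H_*BO$, so it is polynomial by Borel's theorem. Comparing Poincaré series, $H'$ has exactly one nonzero primitive in each even degree in $J$, and no others. These primitives must be the iterated squares of the classes $\theta_{2n}$, where $n=2^km$, $m$ is odd, and $k=\max(0,3-\alpha(m))$. So it suffices to show that $\gamma_n(W)\neq0$ in the domain $H^*((\mathbb{CP}^\infty)^3)$.

With $\mathbb Z_{(2)}$ coefficients,
$$p_n(W)=\sum_{a+b+c=n,\ a,b,c\ge1}\frac{n!}{a!\,b!\,c!}\,x_1^ax_2^bx_3^c .$$
The displayed coefficient has 2-adic valuation $\alpha(a)+\alpha(b)+\alpha(c)-\alpha(n)$. This equals $k$ for some term: divide the binary digits of $n$ into three groups if $\alpha(n)\ge3$, and otherwise write $n$ as a sum of three powers of 2.

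For $l<k$, the class $\gamma_{2^lm}(W)$ is divisible by 2, by Lemma 1. So (4) gives $p_n(W)\equiv2^k\gamma_n(W)\bmod 2^{k+1}$. Hence $\gamma_n(W)\not\equiv0\bmod 2$. ∎

### Separating the Thom class

Call $i$ *special* if $i=2^a-2^b$ for some $a>b\geq 0$, and *ordinary* otherwise. This depends only on the odd part of $i$.

Let $N\subset H^*X$ be the subalgebra generated by all squares and the ordinary $\theta_i$. Let $U$ be the Thom class and put $C=A\cdot U\subset H^*\mathrm{MString}$. Since $X$ is 7-connected, the Thom isomorphism is $A(2)$-linear.

Part (a) below is a form of Pengelley's theorem [Pe], which extended work of Bahri–Mahowald [BM]. We prove it because we need this particular $N$.

**Lemma 3.**

(a) *$N$ is an $A$-submodule, $C\cong A/\!/A(2)$, and multiplication $C\otimes N\to H^*\mathrm{MString}$ is an isomorphism of $A$-modules.*

(b) *There is an $E$-linear retraction $\pi\colon H^*X\to N$ such that $\overline{\pi z}=\bar z$ whenever $\bar z\in\bar N$.*

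*Proof.* (a) The algebra $N$ is a sub-Hopf algebra, and $H^*X/\!/N$ is exterior on the special $\theta_i$ with $i\in J$. This quotient has the Poincaré series of $A/\!/A(2)$. Let $T\subset H_*X$ be its dual.

Let $\omega_i\in H_iBO$ be the nonzero primitive, so that $\omega_{2i}=\omega_i^2$. Then $T$ contains $\omega_i$ for each special $i\in J$. In particular it contains
$$\omega_1^8,\ \omega_3^4,\ \omega_7^2,\ \omega_{15},\ \omega_{31},\dots$$
The ring map $H_*BO\cong H_*\mathrm{MO}\to A_*$ takes the $\omega_{2^c-1}$ to polynomial generators, because $Q_{c-1}U=\theta_{2^c-1}U$ in $H^*\mathrm{MO}$. By Poincaré series, the displayed elements therefore generate $T$, and $T\to A_*$ is injective.

Dually, the composite $A/\!/A(2)\twoheadrightarrow C\to H^*X/\!/N$ is onto, so both maps are bijective. By Nakayama's lemma and Poincaré series, $C\otimes N\to H^*\mathrm{MString}$ is bijective.

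It remains to show that $T$ is closed under dual Steenrod operations. Then the Hopf kernel $N$ is $A$-stable, and the Cartan formula gives $A$-linearity. By Wu's formula,
$$\mathrm{Sq}^k_*\,\omega_{i+k}=\binom{i-1}{k}\omega_i.$$
Suppose that $i+k=2^c-1$ and that this coefficient is odd. Write $k=2^e-1+2^{e+1}k'$. Then
$$i-1=2^e-1+2^{e+1}(2^{c-e-1}-1-k').$$
Lucas's theorem forces $k'=0$, so $i=2^c-2^e$ is special. Taking iterated squares, the span of all special $\omega_i$ is stable. Hence so is its intersection with $H_*X$, and so is $T$.

(b) Identify $H^*X$ with $C\otimes N$ as $E$-modules, and let $\pi$ be the projection with kernel $C^+\otimes N$.

The Thom spectrum $Y^W$ has even cohomology. So the image $\bar C$ of $C$ is a quotient of $A/\!/A(2)$ killed by all Milnor primitives. Its dual therefore lies in $\mathbb F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4^2,\dots]$. This algebra has Poincaré series
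$$\prod_{i\in J\text{ even, special}}(1+t^i)=P(\bar H)/P(\bar N).$$
Hence the surjection $\bar C\otimes\bar N\to\bar H$ is bijective, and $\bar H=\bar N\oplus\bar C^+\bar N$. Since $\bar z-\overline{\pi z}\in\bar C^+\bar N$, the claim follows. ∎

## 4. Margolis homology

For $j\in\{0,1,2\}$, $k\ge2$ and $r\ge1$, put
$$n_j(k,r)=2^{r+1}(2^k+1)+(2^r-1)|v_j|=2^{r+1}(2^k+2^j)-|v_j|.$$

**Lemma 4.** *Fix $j$. The $n_j(k,r)$ are distinct even elements of $J$. The map $H(H^*X;Q_j)\to\bar H$ is injective, and*
$$P\bigl(H(N;Q_j)\bigr)=\prod_{i\in J\text{ even}}\frac1{1-t^{2i}}\ \prod_{k\ge2,\,r\ge1}\bigl(1+t^{n_j(k,r)}\bigr).$$

*Proof.* Let $q=2^{j+1}-1$. The splitting principle gives $Q_jw_i=\sum_{l=1}^i p_{q+l}w_{i-l}$. So for even $i$ we have $Q_j\theta_i\equiv\theta_{i+q}$ modulo decomposables.

If $l\in J$ is odd, then $l\geq 15$ and $\alpha(l-2^{j+1})\ge\alpha(l)-1\ge3$. Thus $l-q\in J$, and we may replace the generator $\theta_l$ by $Q_j\theta_{l-q}$. This gives
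$$H^*X=D\otimes\mathbb F_2[\theta_i:i\in S_j],$$
where
$$D=\mathbb F_2[\theta_{l-q},\,Q_j\theta_{l-q}:l\in J\text{ odd}],\qquad S_j=\{i\in J\text{ even}:\alpha(i+|v_j|)\le2\}.$$

Filter by the degree of the second factor. For $i\in S_j$, every term of $Q_j\theta_i$ has a factor in $D$ of odd degree, hence of degree at least $15>q$. So $Q_j\theta_i$ has lower filtration than $\theta_i$. The homology of the associated graded complex is therefore
$$\mathbb F_2[\theta_{l-q}^2:l\in J\text{ odd}]\otimes\mathbb F_2[\theta_i:i\in S_j].$$
This is even, so the spectral sequence collapses. It injects into the associated graded of $\bar H$, filtered in the same way. This proves injectivity, and gives
$$P\bigl(H(H^*X;Q_j)\bigr)=\prod_{i\in J\text{ even}}\frac1{1-t^{2i}}\prod_{i\in S_j}(1+t^i).$$

To list $S_j$, write $i+|v_j|$ as a sum of at most two powers of 2 and impose $\alpha(i-1)\ge3$. The result is the disjoint union of the two middle columns below. The first of them lists each $n_j(k,r)$ exactly once.

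| $j$ | the numbers $n_j(k,r)$ | the rest $S_j'$ of $S_j$ | dual of $H(C;Q_j)$ |
|---|---|---|---|
| 0 | $2^a+2^b$, $\ a-2\ge b\ge2$ | $2^a\ (a\ge3)$, $\ 3\cdot2^b\ (b\ge2)$ | $\mathbb F_2[\zeta_1^8,\zeta_2^4]$ |
| 1 | $2^a+2^b-2$, $\ a>b\ge3$ | $2^a\ (a\ge3)$, $\ 2^a-2\ (a\ge4)$ | $\mathbb F_2[\zeta_1^8,\zeta_3^2,\zeta_4^2,\dots]/(\zeta_3^4,\zeta_4^4,\dots)$ |
| 2 | $2^a+2^b-6$, $\ a\ge b\ge4$ | $2^a-4,\ 2^a-2\ (a\ge4)$ | $\mathbb F_2[\zeta_2^4,\zeta_3^2,\zeta_4^2,\dots]/(\zeta_2^8,\zeta_3^8,\dots)$ |

For the last column, observe that the dual of $(C,Q_j)$ is the Koszul complex over $\mathbb F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4^2,\dots]$ of the regular sequence $\zeta_c^{2^{j+1}}$, $c\ge3-j$. In each row, the last column has Poincaré series $\prod_{i\in S'_j}(1+t^i)$. Lemma 3(a) and the Künneth formula now give the result. ∎

## 5. Characteristic classes of high Adams filtration

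Let $V$ be the universal bundle on $X$. Using Chern classes in $B$-cohomology, put
$$g_i=\gamma_i(V\otimes\mathbb C)\in B^{2i}X.$$
Write a homogeneous $z\in H^*BO=\mathbb F_2[\theta_1,\theta_2,\dots]$ as a sum of distinct monomials. From this sum define

- $\tilde z\in B^{2|z|}X$ by substituting $\theta_i\mapsto g_i$;
- $\hat z\in B^{|z|}Y$ by substituting $\theta_{2i}\mapsto\gamma_i(W)$ and $\theta_{2i+1}\mapsto0$.

We apply this to elements of $H^*X$ by writing them in the $\theta_i$ with $i\in J$.

In mod 2 cohomology, $\tilde z$ reduces to $z^2$ and $\hat z$ reduces to $\bar z$. By (S3) there are unique classes $\delta_jz\in H^*Y$ with
$$\rho^*\tilde z-\hat z^2\equiv\sum_{j=0}^2v_j\,\delta_jz\pmod{I^2}.$$

Call $z$ *good* if each of its monomials is either a product of squares and ordinary $\theta_i$, or is divisible by some $\theta_l$ with $l$ odd. By Lemma 2, an element $z\in H^*X$ is good exactly when $\bar z\in\bar N$.

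**Lemma 5.** *We have $\delta_jz\in\bar H$. Moreover:*

(a) *if $z$ is good, then $\delta_jz\in\bar N$;*

(b) *if $n$ is even and $z\equiv\theta_n$ modulo decomposables, then $\delta_jz\equiv\bar\theta_{2n+|v_j|}$ modulo decomposables of $\bar H$.*

*Proof.* First take $z=\theta_n$, where $n=2^km$ with $m$ odd. Then $\rho^*g_n=\gamma_n(W\oplus\overline W)$. We compute this universally, with Chern roots $x=(x_a)$. By (1) and Taylor expansion,
$$\gamma_n(x,[-1]x)\equiv\gamma_n(x,-x)+\sum_{j=1,2}v_j\sum_ax_a^{2^j}\,\frac{\partial\gamma_n(x,y)}{\partial y_a}\Big|_{y=x}\pmod{I^2}.$$

*The first term.* By (4), it is zero for odd $n$, and it is $\gamma_i(x^2)$ for $n=2i$. The function $\gamma_i(x^2)$ lies in $\Lambda_m$. It is congruent to $\gamma_i^2$ modulo 2, and to $2\gamma_{2i}$ modulo decomposables. Hence $\delta_0\theta_n=0$ for odd $n$. For even $n$, the class $\delta_0\theta_n$ is a polynomial in the $\bar\theta_{2^lm}$, congruent to $\bar\theta_{2n}$ modulo decomposables.

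*The second term.* Differentiating (4) with respect to one variable $y$ and dividing by $2^k$ gives
$$m\,y^{n-1}=\sum_{l=0}^k\gamma_{2^lm}^{\,2^{k-l}-1}\,\frac{\partial\gamma_{2^lm}}{\partial y}.$$
By induction,
$$\frac{\partial\gamma_n}{\partial y}\equiv y^{n-1}+\sum_{l<k}h_l\,y^{2^lm-1}\pmod 2,$$
with $h_l\in\Lambda$ of positive degree. Any symmetric function evaluated on the doubled variables $(x,x)$ is, modulo 2, the square of a symmetric function of $x$. So for $j=1,2$,
$$\delta_j\theta_n=p_{n-1+2^j}(W)+\sum_{l<k}c_l^2\,p_{2^lm-1+2^j}(W),\qquad c_l\in\bar H^+.\tag{5}$$

Here $p_i(W)$ is a square in $\bar H$ for even $i$, and equals $\bar\theta_{2i}$ for odd $i$. This proves (b) for $z=\theta_n$. It also shows that $\delta_j\theta_n$ is a square when $n$ is odd.

If an index $2^lm-1+2^j$ with $l\le k$ is odd and special, say equal to $2^c-1$, then $2^lm=2^c-2^j$. In that case $n$ is special. So (5) lies in $\bar N$ when $n$ is ordinary. We have shown, for all three $j$, that
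$$\delta_j\theta_n\in\bar N\quad\text{if $n$ is odd or ordinary.}\tag{6}$$

For monomials $z,z'$, and for sums of distinct monomials $z_a$, the definitions give
$$\delta_j(zz')=\bar z^2\,\delta_jz'+\bar z'^2\,\delta_jz,\qquad 
\delta_j\Bigl(\sum z_a\Bigr)=\sum\delta_jz_a+\begin{cases}\sum_{a<b}\bar z_a\bar z_b,&j=0,\\0,&j>0.\end{cases}$$
These formulas show that $\delta_jz\in\bar H$, and they prove (b) in general. They also give $\delta_j(z^2)=0$ and $\delta_j(\theta_lz)=\bar z^2\delta_j\theta_l$ for a monomial $z$ and odd $l$. Together with (6), this proves (a). ∎

**Proposition 6.** *For $k\ge2$ and $r\ge1$ there is a class $b_{k,r}\in B^{2^{r+1}(2^k+1)}X$ with a symbol $\xi$ of order $s=2^r-1$ such that:*

(i) *every $\bar\xi_K$ lies in $\bar N$;*

(ii) *$\bar\xi_{s1_j}\equiv\bar\theta_{n_j(k,r)}$ modulo decomposables of $\bar H$, for $j=0,1,2$.*

*Proof.* Put $m=2^k+1$, which is ordinary, and let $b_{k,1}=g_{2m}$. Since $2m\notin J$, we have $\theta_{2m}=0$ on $X$. So $g_{2m}$ lifts to $B^{\langle1\rangle}$, and $\hat\theta_{2m}^2\in I^2B^*Y$. A symbol of order 1 of $g_{2m}$ therefore restricts on $Y$ to $\sum v_j\delta_j\theta_{2m}$. Since $n_j(k,1)=4m+|v_j|$, Lemma 5 gives (i) and (ii).

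Given $b_{k,r}$ and its symbol $\xi$, define
$$b_{k,r+1}=b_{k,r}^2-\sum_{|K|=s}v^{2K}\,\widetilde{\xi_K}.$$
By (S1), both terms have the symbol $\sum v^{2K}\xi_K^2$ of order $2s$. By (S2), $b_{k,r+1}$ lifts to $B^{\langle2s+1\rangle}$. Let $\xi'$ be the symbol of a lift.

On $Y$ we have $\rho^*b_{k,r}\equiv\sum v^K\widehat{\xi_K}\bmod I^{s+1}$. Because $2\in I$, the squares of the two sides agree modulo $I^{2s+2}$. Hence, by (S3),
$$\bar\xi'=\sum_{K,\,j}v^{2K}v_j\,\delta_j\xi_K+v_0\sum_{\{K,K'\},\,K\ne K'}v^{K+K'}\bar\xi_K\bar\xi_{K'}.\tag{7}$$
The $\xi_K$ are good, so Lemma 5(a) gives (i). The coefficient of $v_j^{2s+1}$ in (7) is $\delta_j\xi_{s1_j}$. Since $n_j(k,r)\in J$ and $n_j(k,r+1)=2n_j(k,r)+|v_j|$, Lemma 5(b) gives (ii). ∎

## 6. Proof of Theorem B

We have $2i\in J$ exactly when $i\ge4$ and $i$ is not of the form $2^k+1$. For $\lambda\in\mathcal P$ with multiplicities $m_i$, expand $m_{2^k+1}=\sum_{r\in R_k}2^{r-1}$ in binary, and put
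$$b_\lambda=\prod_{2i\in J}g_{2i}^{\,m_i}\ \prod_{k\ge2}\ \prod_{r\in R_k}b_{k,r}\ \in B^{4|\lambda|}X.$$
Note that $\sum_k\sum_{r\in R_k}(2^r-1)=s(\lambda)$. By (S1) we may lift $b_\lambda$ to $B^{\langle s(\lambda)\rangle}$ so that its symbol is the product of the symbols of its factors. Here $g_{2i}$ has the symbol $\theta_{2i}^2$ of order 0. These lifts induce an $E$-map
$$\phi\colon L=\bigoplus_{\lambda\in\mathcal P}\Sigma^{4|\lambda|}L_{s(\lambda)}\longrightarrow H^*X.$$

By Proposition 6(i), $\rho^*\phi$ takes values in $\bar N$. Put $\phi'=\pi\phi\colon L\to N$. Lemma 3(b) gives $\rho^*\phi'=\rho^*\phi$.

### Step 1: $\phi'$ is an isomorphism on Margolis homology

Fix $j$. Let $\eta_{k,r}\in\bar H$ be the class $\bar\xi_{s1_j}$ of Proposition 6(ii). The group $H(L;Q_j)$ has one basis element for each $\lambda$, and $\rho^*\phi'$ sends it to
$$\prod_{2i\in J}\bar\theta_{2i}^{\,2m_i}\ \prod_k\prod_{r\in R_k}\eta_{k,r}.$$
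The $\eta_{k,r}$ are indecomposable and have distinct degrees, so they are part of a system of polynomial generators of $\bar H$. Their square-free products are therefore linearly independent over the subring of squares. Hence $\phi'$ is injective on $Q_j$-homology. By Lemma 4 its source and target have the same Poincaré series, so it is bijective.

### Step 2: $\phi'$ is split injective, with a free complement $F$

Choose a surjection $F_0\to N$ from a bounded-below free $E$-module. By Step 1, the kernel $F_1$ of $L\oplus F_0\to N$ has no Margolis homology. So $F_1$ is free, hence injective, and the surjection has a section.

Let $\psi\colon N\to L$ be the first component of the section. Then $1-\psi\phi'$ factors through $F_1$. Since $Q_0Q_1Q_2L=0$, every map $L\to F_1$ lands in $E^+F_1$. So $1-\psi\phi'$ has image in $E^+L$ and is nilpotent. Thus $\psi\phi'$ is invertible, and $N=\phi'(L)\oplus F$ for some submodule $F$. This $F$ has no Margolis homology, so it is free.

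The generators of $F$ are counted by
$$f(t)=\frac{\displaystyle\prod_{i\in J}\frac1{1-t^i}\prod_{i\in J\text{ special}}\frac1{1+t^i}\ -\ \sum_{\lambda\in\mathcal P}t^{4|\lambda|}\ell_{s(\lambda)}(t)}{(1+t)(1+t^3)(1+t^7)},\tag{8}$$
where $\ell_s$ is given by (3).

To find the first term, multiply $P(N)$ and $P(L)$ by $\prod_{i\in J\text{ even}}(1-t^{2i})$. Modulo $t^{50}$, both products have the form
$$1+(t^{20}+t^{36})\ell_1+t^{40}(1+t^2+t^3+t^4+t^5+2t^6+2t^7+t^8+ct^9),$$
with $c=3$ for $N$ and $c=2$ for $L$. So $f(t)=t^{49}+\cdots$.

### Step 3: the map of spectra

Let $R=Z\wedge\mathrm{MString}$, and let $G\subset H^*Z$ be the span of $\mathcal G$. For a sub-Hopf algebra $A''\subset A'$ and an $A'$-module $M'$, there is the standard shearing isomorphism $A'\otimes_{A''}M'\cong A'/\!/A''\otimes M'$. Apply it to $E\subset A(2)$ and then to $A(2)\subset A$. By Lemma 3(a), the map
$$A\otimes_E(G\otimes N)\to H^*R,\qquad a\otimes\beta\otimes z\mapsto a(\beta\otimes Uz),$$
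is an isomorphism.

Put $M=A\otimes_E(G\otimes L)$. The maps $\phi$ and $\phi'$ induce $A$-maps $\Phi,\Phi'\colon M\to H^*R$ by the same formula. By Step 2, $\Phi'$ is injective and
$$H^*R=\Phi'(M)\oplus F',\qquad F'=A\otimes_E(G\otimes F)\ \text{ free over }A.$$
Let $\mathrm{pr}\colon H^*R\to M$ be the resulting projection.

The map $\Phi$ is realized topologically. Since $Z$ is even, each $\beta\in\mathcal G$ lifts to $B^{|\beta|}Z$. Combine this lift, the orientation $\mathrm{MString}\to\mathrm{tmf}\to B$, the lift of $b_\lambda$, and the Thom diagonal, to obtain
$$R\to Z\wedge\mathrm{MString}\wedge X_+\to\Sigma^{|\beta|}B\wedge B\wedge\Sigma^{4|\lambda|}B^{\langle s(\lambda)\rangle}\to\Sigma^{|\beta|+4|\lambda|}B^{\langle s(\lambda)\rangle}.\tag{9}$$
Only finitely many of the targets have homotopy below any given degree, so their product is their wedge. The cohomology of this wedge is $M$, and the maps (9) induce $\Phi$.

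### Step 4: $\chi=\mathrm{pr}\circ\Phi$ is an automorphism of $M$

Restriction $H^*R\to H^*(Z\wedge Y^W)$ is $A$-linear, so it takes $\Phi$ and $\Phi'$ to the same map. It is injective on $Q_0$-homology by Lemma 4. Hence $\chi$ induces the identity on $H(M;Q_0)$.

Since $M$ is finite in each degree, Fitting's lemma gives a decomposition of $A$-modules $M=M_0\oplus M_1$, with $\chi$ degreewise nilpotent on $M_0$ and invertible on $M_1$. It follows that $H(M_0;Q_0)=0$.

Relation (2) with $K'=K+1_0$ shows that $Q_0\varepsilon_K\in Q_1L+Q_2L$. Therefore $Q_0M\subset A^{\ge2}M$, and the summand $M_0$ inherits this property. If $M_0$ were nonzero, $Q_0$ would vanish on its lowest degree, giving $H(M_0;Q_0)\ne0$. So $M_0=0$.

### Conclusion

By Step 4, $\Phi$ is injective and $H^*R=\Phi(M)\oplus F'$. Adjoin to the maps (9) one map to a suspension of $H\mathbb F_2$ for each element of an $A$-basis of $F'$. The resulting map from $R$ to the wedge in Theorem B is a mod 2 cohomology isomorphism. Both spectra are 2-local, bounded below and of finite type, so it is an equivalence.

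For $\lambda=\emptyset$, the maps (9) factor as
$$R\xrightarrow{Z\wedge\sigma}Z\wedge\mathrm{tmf}\to\bigvee_\beta\Sigma^{|\beta|}B.$$
The second map is a cohomology isomorphism by shearing, hence an equivalence. This proves Theorem B. ∎

## 7. Proofs of Theorems C and A

Away from 2 the structure is classical; compare [HR]. Complexification and realification give maps $B\mathrm{String}\to BU\langle6\rangle\to B\mathrm{String}$ whose composite is multiplication by 2 on homotopy groups. The integral homology of $BU\langle6\rangle$ is free and even [AHS]. So $H_*(\mathrm{MString};\mathbb Z[1/2])$ is free and even, and
$$\mathrm{MString}^h[1/2]\ \text{ is a wedge of even suspensions of }\mathrm{MU}[1/2].\tag{10}$$

### Proof of Theorem C

The groups are finitely generated, and their ranks are those of $H_*(BU\times B\mathrm{String};\mathbb Q)$. By (10) there is no odd torsion.

The module $H^*\mathrm{MU}$ is free over $A/(Q_0)$, hence over its sub-Hopf algebra $A(2)/\!/E$. A basis has Poincaré series
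$$\frac{1}{(1+t^2)(1+t^4)(1+t^6)}\prod_{i\ge1}\frac1{1-t^{2i}}.$$
Apply Theorem B. Since $\pi_*B^{\langle s\rangle}=I^s$ is torsion-free, the torsion subgroup is the homotopy of the Eilenberg–Mac Lane summands. This gives the formula for $u_d$. These summands inject under the mod 2 Hurewicz map, so the rational and mod 2 Hurewicz maps are jointly injective. ∎

### Proof of Theorem A

*The case $(p,n)=(2,3)$.* The bottom summand in Theorem B gives a map $\iota\colon B\to\mathrm{MString}^h_{(2)}$ that is an isomorphism on $\pi_0$. Let $\tau$ be either $\sigma_1(3)$ or $\sigma_D$. Then $\tau\iota\colon B\to B$ is an isomorphism on $H^0$. Since $H^*B$ is a cyclic $A$-module of finite type, $\tau\iota$ is a cohomology isomorphism, hence an equivalence. So $\iota(\tau\iota)^{-1}$ is a section of $\tau$.

For the remaining cases, recall that $\mathrm{tmf}_1(n)$ is connective with $\pi_0=\mathbb Z[1/n]$, and that $\pi_{2k}\mathrm{tmf}_1(n)$ has rank $\dim M_k(\Gamma_1(n))$ [Me].

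*The case $p=2$, $n\ge5$ odd.* The curve $X_1(n)$ has at least four cusps, and all are regular. The dimension of $M_1(\Gamma_1(n))$ is at least half the number of regular cusps [DS, §3.6], so it is at least 2. But $\pi_2\mathrm{MString}^h$ has rank 1. So there is no section.

*The case $p$ odd.* Suppose that there is a section. By (10), $H_*(\mathrm{tmf}_1(n);\mathbb Z_{(p)})$ is then free of finite type. The complex orientation gives a map $BP\to\mathrm{tmf}_1(n)_{(p)}$ that is an isomorphism on $\pi_0$. It is onto in mod $p$ cohomology, because $H^*(BP;\mathbb F_p)$ is cyclic over the Steenrod algebra. Hence
$$\dim M_k(\Gamma_1(n))\ge\dim H^{2k}(BP;\mathbb F_p)\quad\text{for all }k.$$
The left side is $O(k)$. The right side is not, because $H_*(BP;\mathbb F_p)$ is polynomial on infinitely many generators. This is a contradiction. ∎

In particular, the expectation in [DY] is correct for $(p,n)=(2,3)$ and fails for $(p,n)=(3,2)$.

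## References

- [AM] J. F. Adams, H. R. Margolis, *Modules over the Steenrod algebra*, Topology 10 (1971).
- [ABP] D. W. Anderson, E. H. Brown, F. P. Peterson, *The structure of the Spin cobordism ring*, Ann. of Math. 86 (1967).
- [AHR] M. Ando, M. J. Hopkins, C. Rezk, *Multiplicative orientations of KO-theory and of the spectrum of topological modular forms*, preprint, 2010.
- [AHS] M. Ando, M. J. Hopkins, N. P. Strickland, *Elliptic spectra, the Witten genus and the theorem of the cube*, Invent. Math. 146 (2001).
- [BM] A. P. Bahri, M. E. Mahowald, *A direct summand in $H^*(MO\langle8\rangle,Z_2)$*, Proc. Amer. Math. Soc. 78 (1980).
- [BL] A. Baker, A. Lazarev, *On the Adams spectral sequence for R-modules*, Algebr. Geom. Topol. 1 (2001).
- [Da] D. M. Davis, *The splitting of $BO\langle8\rangle\wedge bo$ and $MO\langle8\rangle\wedge bo$*, Trans. Amer. Math. Soc. 276 (1983).
- [DY] A. Debray, M. Yu, *Type IIA string theory and tmf with level structure*, SIGMA (2026), Paper 100; arXiv:2411.07299.
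- [De] S. K. Devalapurkar, *A String-analogue of $\mathrm{Spin}^{\mathbf C}$*, note, 2022.
- [DS] F. Diamond, J. Shurman, *A First Course in Modular Forms*, Springer, 2005.
- [HR] M. Hovey, D. C. Ravenel, *The 7-connected cobordism ring at $p=3$*, Trans. Amer. Math. Soc. 347 (1995).
- [Hu] D. Husemoller, *The structure of the Hopf algebra $H_*(BU)$ over a $\mathbb Z_{(p)}$-algebra*, Amer. J. Math. 93 (1971).
- [La] G. Laures, *Characteristic classes in TMF of level $\Gamma_1(3)$*, Trans. Amer. Math. Soc. 368 (2016).
- [LS] G. Laures, B. Schuster, *Towards a splitting of the $K(2)$-local string bordism spectrum*, Proc. Amer. Math. Soc. 147 (2019).
- [LN] T. Lawson, N. Naumann, *Strictly commutative realizations of diagrams over the Steenrod algebra and topological modular forms at the prime 2*, Int. Math. Res. Not. (2014).
- [Ma] A. Mathew, *The homology of tmf*, Homology Homotopy Appl. 18 (2016).
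- [Me] L. Meier, *Connective models for topological modular forms of level $n$*, Algebr. Geom. Topol. 23 (2023).
- [MM] J. W. Milnor, J. C. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
- [Pe] D. J. Pengelley, *$H^*(MO\langle8\rangle;\mathbb Z/2)$ is an extended $A_2^*$-coalgebra*, Proc. Amer. Math. Soc. 87 (1983).
- [St] R. E. Stong, *Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and $H^*(BU(k,\dots,\infty),Z_2)$*, Trans. Amer. Math. Soc. 107 (1963).
- [To] L. Tokic, *$K(2)$-local splittings of finite Galois extensions of $MU\langle6\rangle$ and $MString$*, arXiv:2411.16280.
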